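\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{notation}[theo]{Notations}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{dex}[theox]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Btr}{Btr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
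\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\title{Trace maps for perfect complexes of Mackey functors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $R$ an arbitrary commutative ring. Rognerud proved that the Mackey algebra $\mu_R(G)$ is symmetric exactly when the Burnside algebras of the subgroups of $G$ carry compatible symmetrizing forms. We decide the symmetry of the endomorphism algebra of every finitely generated projective Mackey functor, and more generally of every perfect complex $C$ of Mackey functors. This algebra is symmetric if and only if the Brauer quotient of $C$ at $H$ is acyclic modulo $p$ whenever $p^2$ divides $|H:H'|$. When this condition fails, the dual of the algebra is not perfect on either side.

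In particular $\mu_R(G)$ is symmetric if and only if the single algebra $RB(G)$ is, if and only if every prime whose square divides $|G|$ is invertible in $R$. One explicit trace map works in all these cases.
\end{abstract}

\par\noindent
{\it\footnotesize Key words: Mackey functor. Symmetric algebra. Gorenstein algebra. Burnside ring. Perfect complex.}
\par\noindent
{\it\footnotesize A.M.S. subject classification: 19A22, 20C20, 16E65, 16E45.}

\section{Trace maps and projective Mackey functors.}

\subsection{Introduction.}

Let $G$ be a finite group and $R$ a commutative ring with unit. The Mackey algebra $\mu_R(G)$ of Th\'evenaz and Webb \cite{tw} is the endomorphism algebra of a projective generator of the category of Mackey functors. Other projective Mackey functors give other familiar algebras: the group algebra $RG$, the Burnside algebra $RB(G)$, the blocks of $\mu_R(G)$, and the algebra $RB(X^2)$ of spans on a finite $G$-set $X$. The group algebra is always symmetric, and the others often are not. It is natural to ask for a single criterion which covers all of them.

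Several cases are known. Over a field of characteristic $p>0$, the Mackey algebra is self-injective if and only if $p^2\nmid|G|$ (Section 19 of \cite{tw}). Bouc, Stancu and Webb \cite{bsw} showed that this is also the condition for it to be Gorenstein. The work closest to ours is that of Rognerud \cite{rog}. His main theorem says that $\mu_R(G)$ is symmetric if and only if there are symmetrizing forms $\phi_H$ on the algebras $RB(H)$, for $H\leqslant G$, which are \emph{stable by induction}, meaning that $\phi_G\circ\Ind_H^G=\phi_H$. He decided when such a family exists for $R=\Z$, for fields, and for rings in which all prime divisors of $|G|$ but one are invertible. He also observed that a family cannot exist if $p^2$ divides $|G|$ for a prime $p$ which is not invertible in $R$. For a block over the valuation ring or the residue field of a $p$-modular system, he proved that symmetry is equivalent to the defect groups having order at most $p$ (Lemma 4.10 of \cite{rog_blocks}). Dell'Ambrogio and \v{S}\v{t}ov\'i\v{c}ek \cite{ds} proved that $\mu_\Z(G)$ is Gorenstein if and only if $|G|$ is square-free. For the Burnside algebra over $\Z$ and over fields, the corresponding results are due to Kr\"amer \cite{kramer}, Gustafson \cite{gustafson} and Deiml \cite{deiml}.

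Here we answer the question for all rings and all finitely generated projective Mackey functors. In fact we answer it for all \emph{perfect complexes}, that is, bounded complexes of such functors. We write $\Phi^H(M)$ for the Brauer quotient of a Mackey functor $M$ at a subgroup $H$, and we apply $\Phi^H$ to complexes term by term. A star denotes the $R$-linear dual.

\begin{dex}
Let $p$ be a prime number.
\begin{enumerate}
\item A finite group $H$ is \emph{$p$-small} if $|H:O^p(H)|\leqslant p$, and \emph{$p$-large} otherwise. Equivalently, $H$ is $p$-large if $p^2$ divides $|H:H'|$.
\item A perfect complex $C$ of Mackey functors for $G$ over $R$ has \emph{small support} if $\Phi^H(C)/p\,\Phi^H(C)$ is acyclic for every prime $p$ and every $p$-large subgroup $H$ of $G$.
\end{enumerate}
\end{dex}

Our main result is the following. Symmetric dg algebras are defined in Definition \ref{defsym}, and $\Btr$ is Bouc's Burnside trace.

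\begin{theox}\label{main}
Let $G$ be a finite group, $R$ a commutative ring and $C$ a perfect complex of Mackey functors for $G$ over $R$. Let $\cE=\End^\bullet(C)$ be its dg algebra of endomorphisms. The following are equivalent.
\begin{enumerate}
\item The complex $C$ has small support.
\item There is a linear form $\phi$ on $RB(G)$ such that $\phi\circ\Btr$ is a symmetrizing form for $\cE$.
\item The dg algebra $\cE$ is symmetric.
\item The dual $\cE^*$ is perfect as a left dg $\cE$-module, or as a right dg $\cE$-module.
\item The dual $C^*$ is quasi-isomorphic to a perfect complex.
\end{enumerate}
If $R$ is a field and $E=\h^0(\cE)$ is the endomorphism algebra of $C$ in the derived category, these are also equivalent to each of the following.
\begin{enumerate}
\item[6.] The algebra $E$ is symmetric.
\item[7.] The algebra $E$ has finite injective dimension as a left $E$-module, or as a right $E$-module.
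\end{enumerate}
\end{theox}

For a projective functor $P$ placed in degree zero, $\cE$ is the ordinary algebra $\End(P)$. So the theorem applies to $e\mu_R(G)e$ for every idempotent $e$. It has the following consequences.
\begin{itemize}
\item The algebra $RB(X^2)$ is symmetric if and only if every prime whose square divides the order of a point stabilizer of $X$ is invertible in $R$.
\item The Mackey algebra is symmetric if and only if $RB(G)$ is, if and only if every prime whose square divides $|G|$ is invertible in $R$. Thus the compatibility condition in Rognerud's theorem can be dropped. Whenever a symmetrizing form exists, one is given by $\gamma_G\circ\Btr$, where
\[
\gamma_G(G/K)=\frac{1}{|K|}\sum_{H\leqslant K}(-1)^{\ell(H)}\,|H'|
\]
and $\ell(H)$ is the number of prime factors of $|H|$, counted with multiplicity.
\item Over a field, or over a noetherian ring of finite self-injective dimension, the algebra $\End(P)$ is Gorenstein only if it is symmetric.
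\item Over a field of characteristic $p$, an indecomposable projective Mackey functor with vertex $H$ has a symmetric endomorphism algebra if and only if $|H:O^p(H)|\leqslant p$.
\end{itemize}
In general the form $\phi$ in Theorem \ref{main} has to depend on $R$ and $C$: no integral form works in all cases (Proposition \ref{nouniv}).

The proof has two halves. For the obstruction we start from the two socle elements of the modular Burnside algebra of a $p$-group found by Gustafson \cite{gustafson}, which also appear in the examples of \cite{ds}. We turn them into natural operations on all perfect complexes, and we show with the Burnside trace that these operations rule out Serre duality. For the construction we use Rognerud's idea of composing the Burnside trace with a linear form on $RB(G)$, and his block decomposition of the resulting pairing. Over a field, we reduce its non-degeneracy to the non-vanishing of a few values of the form. We then obtain a form over $R$ by correcting the denominators of $\gamma_G$.

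\begin{notation}
Throughout the paper:
\begin{itemize}
\item All $G$-sets are finite. The set $[s(G)]$ contains one subgroup from each conjugacy class, and $H'$ is the derived subgroup of $H$.
\item The mark at $H$ is the linear map $m_H$ with $m_H(X)=|X^H|$.
\item A group $J$ is $p$-perfect if $O^p(J)=J$. To include fields of characteristic zero, we put $O^0(H)=H$ and $\Z_{(0)}=\Q$. So every group is $0$-perfect and $0$-small.
\item The integer $b(H)$ is the product of the primes $p$ for which $H$ is $p$-large.
\item We write $\h^n$ for cohomology, $\Hom^\bullet$ for the complex of graded maps, and $K^b(\cA)$ for the homotopy category of bounded complexes over $\cA$.
\end{itemize}
\end{notation}

\subsection{Symmetric algebras and traces.}

\begin{de}\label{defsym}
Let $\cE$ be a dg $R$-algebra whose underlying complex is a bounded complex of finitely generated projective $R$-modules. A \emph{symmetrizing form} for $\cE$ is a chain map $t:\cE\to R$ such that $t(ab)=(-1)^{|a||b|}t(ba)$ for homogeneous $a$ and $b$, and such that the bimodule map
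\[
\cE\to\cE^*,\qquad a\mapsto t(a\,-),
\]
is a quasi-isomorphism. We call $\cE$ \emph{symmetric} if it has a symmetrizing form.
\end{de}

For an algebra concentrated in degree zero this is the usual notion. A dg $\cE$-module is \emph{perfect} if it lies in the thick subcategory of the derived category generated by $\cE$. We shall use the following standard fact.

\begin{lemme}\label{fibres}
Let $V$ be a bounded complex of finitely generated projective $R$-modules.
\begin{enumerate}
\item $V$ is acyclic if and only if it is contractible, if and only if $R/\fm\otimes_RV$ is acyclic for every maximal ideal $\fm$.
\item The primes $\fp$ such that $k(\fp)\otimes_RV$ is not acyclic form a closed subset of $\operatorname{Spec}R$.
\end{enumerate}
\end{lemme}
\begin{proof}
If all the closed fibres are acyclic, the last differential is onto by Nakayama's lemma. So it splits, and the first part follows by induction on the length. For the second part, the ranks of the terms are locally constant and the ranks of the differentials are lower semicontinuous.
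\end{proof}

Let $\cA$ be an $R$-linear category. A \emph{trace} on $\cA$ with values in an $R$-module $W$ is a family of linear maps $t:\End(X)\to W$ such that $t(ab)=t(ba)$ for all $a:X\to Y$ and $b:Y\to X$. Let $F$ be a linear functor from $\cA$ to finitely generated projective $R$-modules. An \emph{$F$-transfer} is a family of linear maps
\[
\theta:\Hom_R(FX,FY)\to\Hom_{\cA}(X,Y)\quad\text{such that}\quad a\,\theta(g)\,b=\theta\big(F(a)\,g\,F(b)\big)
\]
whenever the composites are defined.

Functors, traces and transfers extend uniquely to direct summands. They also extend to bounded complexes. For a graded endomorphism $a$ of degree zero we put $t(a)=\sum_n(-1)^nt(a^n)$, and we let $t$ vanish in the other degrees. Then $t(ab)=(-1)^{|a||b|}t(ba)$. In particular $t$ vanishes on boundaries, since these are graded commutators with the differential. The extension of the usual trace $\tr$ is denoted by $\str$. A transfer is applied to each component of a graded map. Its defining identity then holds for all graded maps, so it preserves chain maps and homotopies. An identity $t\theta(g)=\tr(g)w$ on $\cA$ gives $t\theta(g)=\str(g)w$ on complexes.

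For the rest of this subsection, $R=k$ is a field and all the spaces of morphisms are finite-dimensional.

\begin{de}
The functor $F$ is \emph{doubled} if there are $F$-transfers $\theta_1,\theta_2$ and $k$-valued traces $t_1,t_2$ on $\cA$ such that $t_j\theta_i(g)=\delta_{ij}\tr(g)$ for every object $X$ and every $g\in\End_k(FX)$.
\end{de}

\begin{lemme}\label{inherit}
Suppose that $F$ is doubled. Then its restriction to any full subcategory is doubled. If $\cA$ is additive, then $\h^nF$ is doubled on $K^b(\cA)$ for every $n$.
\end{lemme}
\begin{proof}
The first assertion is clear. For complexes $C$ and $D$, the space of homotopy classes of maps $FC\to FD$ is naturally isomorphic to $\bigoplus_m\Hom_k(\h^mFC,\h^mFD)$. Restricting $\theta_i$ to the summand $m=n$ gives transfers for $\h^nF$. By the Hopf trace formula, $\str$ is equal to $(-1)^n\tr$ on this summand when $C=D$. So the traces $(-1)^nt_j$ have the required property.
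\end{proof}

\begin{lemme}\label{serre}
Suppose that $F$ is doubled. If the functor $\Hom(X,-)^*$ is representable on $\cA$, then $FX=0$.
\end{lemme}
\begin{proof}
Let $Y$ be a representing object. By Yoneda's lemma there is a linear form $\tau$ on $\Hom(X,Y)$ such that, for every object $Z$, the pairing
\[
\Hom(Z,Y)\times\Hom(X,Z)\to k,\qquad (a,b)\mapsto\tau(ab),
\]
is perfect. Taking $Z=X$ and then $Z=Y$, we find $b_1,b_2,b\in\Hom(X,Y)$ such that
\[
t_j(c)=\tau(b_jc)\ \text{ for } c\in\End(X),\qquad t_1(c)=\tau(cb)\ \text{ for } c\in\End(Y).
\]
There are also linear maps $a_i:FY\to FX$ such that $\tau\theta_i(g)=\tr(a_ig)$ for all $g:FX\to FY$. For $g\in\End_k(FX)$ we have
\[
\delta_{ij}\tr(g)=\tau\big(b_j\theta_i(g)\big)=\tau\theta_i\big(F(b_j)g\big)=\tr\big(a_iF(b_j)g\big).
\]
Hence $a_iF(b_j)=\delta_{ij}1_{FX}$. For $g\in\End_k(FY)$ we have
\[
\tr(g)=\tau\big(\theta_1(g)b\big)=\tr\big(a_1gF(b)\big)=\tr\big(F(b)a_1g\big).
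\]
Hence $F(b)a_1=1_{FY}$. Therefore $F(b_2)=F(b)a_1F(b_2)=0$, and $1_{FX}=a_2F(b_2)=0$.
\end{proof}

\begin{lemme}\label{gor}
Let $\cA$ be the category of finitely generated projective right modules over a finite-dimensional $k$-algebra, and let $F$ be a doubled functor on $\cA$. Let $C\in K^b(\cA)$, and put $\cE=\End^\bullet(C)$ and $E=\h^0(\cE)$. Then $FC$ is acyclic under either of the following hypotheses.
\begin{enumerate}
\item $\cE^*$ is a perfect right dg $\cE$-module.
\item $E^*$ is a right $E$-module of finite projective dimension.
\end{enumerate}
\end{lemme}
\begin{proof}
Let $\cT$ be the thick subcategory of $K^b(\cA)$ generated by $C$. The functor $\Hom^\bullet(C,-)$ is an equivalence from $\cT$ to the category of perfect right dg $\cE$-modules (see \cite{keller}). Under the first hypothesis, $\cE^*$ is the image of some $D\in\cT$. Then, naturally in $Z\in\cT$,
\[
\Hom_\cT(Z,D)\cong\Hom_{D(\cE)}\big(\Hom^\bullet(C,Z),\cE^*\big)\cong\Hom_\cT(C,Z)^*.
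\]
By Lemmas \ref{inherit} and \ref{serre}, we have $\h^nFC=0$ for all $n$.

For the second hypothesis, consider the full subcategory of $K^b(\cA)$ formed by the summands of finite sums of copies of $C$. It is equivalent to the category of finitely generated projective right $E$-modules, with $C$ corresponding to $E$. The functor $\h^nF$ is doubled on it. The first case, applied to this functor and to the module $E$ in degree zero, gives $\h^nFC=0$.
\end{proof}

\subsection{Mackey functors.}

We recall what we need from \cite{tw} and \cite{bouc_green}. For a $G$-set $X$, let $RB(X)$ be the Grothendieck group of $G$-sets over $X$, with coefficients in $R$. Taking the fibre over the coset $H$ identifies $RB(G/H)$ with the Burnside algebra $RB(H)$.

Let $\cP_R$ be the category of finitely generated projective Mackey functors for $G$ over $R$. Its objects are the direct summands of the functors $RB_X=RB(-\times X)$. For every Mackey functor $M$ we have $\Hom(RB_X,M)=M(X)$. In particular
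\[
\Hom(RB_X,RB_Y)=RB(Y\times X).
\]
This module has a basis consisting of the classes of spans $Y\leftarrow Z\to X$ with $Z$ transitive, and composition is given by pullback. The Mackey algebra is $\End(RB_{\Omega})=RB(\Omega^2)$, where $\Omega=\bigsqcup_{H\leqslant G}G/H$, and Mackey functors are equivalent to right modules over it. The modules of morphisms in $\cP_R$ are finitely generated and projective over $R$, and their formation commutes with base change.

The \emph{Brauer quotient} $\Phi^H(M)$ is the quotient of $M(G/H)$ by the images of the transfers from proper subgroups of $H$. It is a module for $\overline N(H)=N_G(H)/H$. We have $\Phi^H(RB_X)=R[X^H]$. A span $Y\leftarrow Z\to X$ induces the matrix whose $(y,x)$ entry is the number of points of $Z^H$ over $(y,x)$. The functor $\Phi^H$ also commutes with base change.

Transposition of spans defines a duality $P\mapsto P^\vee$ of $\cP_R$ with $RB_X^\vee=RB_X$. For a perfect complex $C$ we have
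\begin{equation}\label{vee}
\End^\bullet(C^\vee)\cong\End^\bullet(C)^{op}\qquad\text{and}\qquad\Phi^H(C^\vee)\cong\Phi^H(C)^*.
\end{equation}
So $C$ has small support if and only if $C^\vee$ has. The dual of a Mackey functor $M$ is given by $M^*(X)=M(X)^*$. For $P$ and $Q$ in $\cP_R$ there is a natural isomorphism
\begin{equation}\label{nak}
\Hom(Q,P^*)\cong\Hom(P^\vee,Q)^*,
\end{equation}
since both sides are $P(X)^*$ when $Q=RB_X$.

Let $p$ be a prime or zero, and let $H\leqslant G$. Let $f_H\in\Q B(H)$ be the idempotent whose mark at $K$ is $1$ if $K\supseteq O^p(H)$ and $0$ otherwise. By a theorem of Dress (\cite{dress}, see also \cite{yoshida}), it lies in $\Z_{(p)}B(H)$. We put
\[
x_H=\Ind_H^Gf_H\in\Z_{(p)}B(G).
\]
This element depends on $p$ and on the conjugacy class of $H$. We use the same letters for the images of $f_H$ and $x_H$ over a field of characteristic $p$.

\begin{lemme}\label{idem}
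Let $J=O^p(H)$, and let the coefficient ring $\Bbbk$ be $\Z_{(p)}$ or a field of characteristic~$p$.
\begin{enumerate}
\item $\Res^H_Kf_H$ is $f_K$ if $K\supseteq J$, and is $0$ otherwise.
\item $1-f_H$ is a linear combination of sets $H/K$ with $K\not\supseteq J$.
\item The $x_K$, for $K\in[s(G)]$, form a basis of $\Bbbk B(G)$.
\item The elements $f_H\cdot H/L=\Ind_L^Hf_L$, for $J\leqslant L\leqslant H$ up to $H$-conjugacy, form a basis of $f_H\Bbbk B(H)$.
\item Over $\Z_{(p)}$, we have $m_L(x_H)=0$ unless $L$ is conjugate to a subgroup between $J$ and $H$.
\end{enumerate}
\end{lemme}
\begin{proof}
The first part is read off from the marks. If $K$ is maximal among the subgroups such that $H/K$ occurs in $1-f_H$ over $\Z_{(p)}$, then $m_K(1-f_H)\neq0$, so $K\not\supseteq J$. This proves the second part. It follows that the $x_K$ are unitriangular with respect to the transitive $G$-sets, which is the third part. Next, $f_H\cdot H/L=\Ind_L^H\Res^H_Lf_H$. So the elements in the fourth part span, by the first part, and they are independent by the third part for the group $H$. The last part follows from the formula
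\begin{equation}\label{marks}
m_L(\Ind_H^Gu)=\sum_{gH\in(G/H)^L}m_{g^{-1}Lg}(u).\qedhere
\end{equation}
\end{proof}

\subsection{Burnside trace.}

The Burnside trace \cite{bouc_dim} of a span $X\overset{s}{\leftarrow}Z\overset{r}{\to}X$ is the $G$-set $\{z\in Z\ ;\ s(z)=r(z)\}$. Let $a:RB_Y\to RB_X$ and $b:RB_X\to RB_Y$ be given by spans, and view both as $G$-sets over $Y\times X$. Then
\begin{equation}\label{fibre}
\Btr(ab)=a\times_{Y\times X}b=\Btr(ba).
\end{equation}
So $\Btr$ is a trace on $\cP_R$ with values in $RB(G)$, and we extend it to perfect complexes as above.

\begin{de}
A linear form $\phi$ on $RB(G)$ is \emph{non-degenerate on} a perfect complex $C$ if, for every perfect complex $D$, the chain map
\[
\beta_{C,D}:\Hom^\bullet(D,C)\to\Hom^\bullet(C,D)^*,\qquad a\mapsto\phi\big(\Btr(a\,-)\big),
\]
is a quasi-isomorphism.
\end{de}

The maps $\beta_{C,D}$ are natural in $C$ and $D$, so this property only depends on the homotopy type of $C$. Taking $D=C$, we see that it implies that $\phi\circ\Btr$ is a symmetrizing form for $\End^\bullet(C)$.

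Let $H\leqslant G$, let $x\in X^H$ and $y\in Y^H$, and let $U$ be an $H$-set. We denote by $[y,U,x]_H$ the span $Y\leftarrow G\times_HU\to X$ whose legs send $(g,v)$ to $gy$ and to $gx$. We extend this notation linearly to $U\in RB(H)$. Taking for $x$ and $y$ the trivial coset in $G/H$ gives an algebra map $RB(H)\to\End(RB_{G/H})$.

\begin{lemme}\label{theta}
Let $u\in RB(H)$ be such that $\Res^H_Ku=0$ for all $K<H$. Then there is a $\Phi^H$-transfer $\theta_u$ on $\cP_R$ such that
\[
\Btr\theta_u(g)=\tr(g)\,\Ind_H^Gu
\]
for every $P\in\cP_R$ and every $g\in\End_R(\Phi^HP)$.
\end{lemme}
\begin{proof}
It is enough to work with the functors $RB_X$. Let $\varepsilon_{y,x}$ be the matrix units of $\Hom_R(R[X^H],R[Y^H])$, and put $\theta_u(\varepsilon_{y,x})=[y,u,x]_H$.

Let $a$ be a span $Y_1\overset{s}{\leftarrow}Z\overset{r}{\to}Y$, and let $Z_y$ be the $H$-set $r^{-1}(y)$. The middle term of $a\circ[y,U,x]_H$ is $G\times_H(Z_y\times U)$. Splitting $Z_y$ into orbits, we obtain
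\[
a\circ[y,U,x]_H=\sum_{z\in[H\backslash Z_y]}\big[s(z),\Res^H_{H_z}U,x\big]_{H_z}.
\]
This identity is linear in $U$. For $U=u$ only the fixed points $z\in Z_y^H$ contribute, and the right-hand side is $\theta_u(\Phi^H(a)\varepsilon_{y,x})$. Composition on the other side is treated by transposing the spans.

Finally let $X=Y$. The two legs of $[y,U,x]_H$ agree everywhere if $x=y$ and nowhere otherwise. So $\Btr\theta_u(\varepsilon_{y,x})=\delta_{x,y}\Ind_H^Gu$.
\end{proof}

\section{Symmetry over a field.}

In this section $k$ is a field of characteristic $p\geqslant0$. The \emph{support} $\supp(C)$ of a perfect complex $C$ is the set of subgroups $H$ such that $\Phi^H(C)$ is not acyclic. Thus $C$ has small support if and only if all the members of $\supp(C)$ are $p$-small.

We begin with the obstruction. The elements $w_1$ and $w_2$ below are a variant of Gustafson's socle elements.

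\begin{prop}\label{double}
If $H$ is $p$-large, then $\Phi^H$ is a doubled functor on $\cP_k$.
\end{prop}
\begin{proof}
Let $J=O^p(H)$ and $Q=H/J$, so that $Q$ is a $p$-group of order at least $p^2$. In $kB(Q)$ put
\[
w_1=Q/1\qquad\text{and}\qquad w_2=\sum_ZQ/Z,
\]
where $Z$ runs over the central subgroups of order $p$ of $Q$. The number of these subgroups is congruent to $1$ modulo $p$.

Let $S<Q$. We claim that $w_1$ and $w_2$ restrict to zero on $S$. First, $\Res^Q_Sw_1=|Q:S|\,S/1=0$. Next,
\[
\Res^Q_S(Q/Z)=|Q:SZ|\;S/(S\cap Z).
\]
This vanishes unless $Q=S\times Z$, in which case it is $S/1$. Suppose that such a $Z$ exists. Then $S\neq1$, so the group $V$ of central elements of order dividing $p$ in $S$ is non-trivial. The corresponding group for $Q$ is $V\times Z$. The subgroups which contribute are the complements of $V$ in $V\times Z$. There are $|V|$ of them, and $|V|=0$ in $k$. This proves the claim.

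Put $u_i=f_H\cdot\Inf_Q^Hw_i$. By the claim and Lemma \ref{idem}(1), $u_i$ restricts to zero on every proper subgroup of $H$. By Lemma \ref{idem}(4),
\[
\Ind_H^Gu_1=x_J\qquad\text{and}\qquad\Ind_H^Gu_2=\sum_Lx_L,
\]
where $L$ runs over the preimages in $H$ of the subgroups $Z$. In the basis of Lemma \ref{idem}(3), the second element does not involve $x_J$, and the sum of its coefficients is $1$. So the two elements are linearly independent. Choose linear forms $\psi_1,\psi_2$ on $kB(G)$ with $\psi_j(\Ind_H^Gu_i)=\delta_{ij}$. By Lemma \ref{theta}, the transfers $\theta_{u_i}$ and the traces $\psi_j\circ\Btr$ show that $\Phi^H$ is doubled.
\end{proof}

\begin{coro}\label{obstruction}
Over a field, each of the conditions 4, 5 and 7 of Theorem \ref{main} implies that $C$ has small support.
\end{coro}
\begin{proof}
Let $H$ be $p$-large. Condition 7 says that $E^*$ has finite projective dimension on one side. By \eqref{vee}, we may replace $C$ by $C^\vee$ and assume that conditions 4 and 7 concern the right modules $\cE^*$ and $E^*$. Then $\Phi^H(C)$ is acyclic by Proposition \ref{double} and Lemma \ref{gor}.

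Suppose that $C^*$ is quasi-isomorphic to a perfect complex $D$. By \eqref{nak}, the object $D$ represents $\Hom(C^\vee,-)^*$ on $K^b(\cP_k)$. So $\Phi^H(C^\vee)$ is acyclic by Lemmas \ref{inherit} and \ref{serre}, and hence so is $\Phi^H(C)$.
\end{proof}

We turn to the construction of symmetrizing forms. Let $P_H$ be the image of the idempotent $f_H$ acting on $kB_{G/H}$. A \emph{vertex} of an indecomposable object $P$ of $\cP_k$ is a subgroup $H$ of minimal order such that $P$ is a summand of $kB_{G/H}$. The next two lemmas are versions of well-known facts on vertices and Brauer quotients (compare \cite{tw} and \cite{bouc_res}). We include the short proofs.

\begin{lemme}\label{vertex}
Let $H\leqslant G$.
\begin{enumerate}
\item On the summands of finite sums of copies of $kB_{G/H}$, the functor $\Phi^H$ is a full functor to projective $k\overline N(H)$-modules.
\item $\Phi^K(P_H)\neq0$ if and only if $K$ is conjugate to a subgroup between $O^p(H)$ and $H$.
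\item If $P$ is indecomposable with vertex $H$, then $\Phi^H(P)\neq0$ and $P$ is a summand of $P_H$.
\end{enumerate}
\end{lemme}
\begin{proof}
We have $\Phi^H(kB_{G/H})=k\overline N(H)$. Consider the transitive spans $G/H\leftarrow G/K\to G/H$. Those with $|K|=|H|$ correspond to the automorphisms of the $G$-set $G/H$, and $\Phi^H$ maps them to a basis of $\End_{k\overline N(H)}(k\overline N(H))$. The others are killed by $\Phi^H$. This proves the first part. It also shows that an endomorphism of $kB_{G/H}$ killed by $\Phi^H$ is a sum of maps which factor through functors $kB_{G/K}$ with $|K|<|H|$.

The idempotent $f_H$ acts diagonally on $k[(G/H)^K]$, with eigenvalue $m_{g^{-1}Kg}(f_H)$ at $gH$. This proves the second part.

Let $P$ have vertex $H$. If $\Phi^H(P)=0$, then $1_P$ is a sum of maps which factor through functors $kB_{G/K}$ with $|K|<|H|$. Since $\End(P)$ is local, one of these maps is invertible, which contradicts the minimality of $|H|$. So $\Phi^H(P)\neq0$. By Lemma \ref{idem}(2), $\Phi^H$ kills the image of $1-f_H$. By the Krull--Schmidt theorem, $P$ is therefore a summand of $P_H$.
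\end{proof}

In particular the vertices of $P$ form a single conjugacy class.

\begin{lemme}\label{minimal}
Let $\cS$ be a set of subgroups which is closed under conjugation, and such that $L\in\cS$ and $O^p(L)\leqslant H\leqslant L$ imply $H\in\cS$. If $\supp(C)\subseteq\cS$, then $C$ is homotopy equivalent to a perfect complex whose terms are sums of indecomposable functors with vertices in $\cS$.
\end{lemme}
\begin{proof}
After removing contractible summands, we may assume that the differentials of $C$ lie in the radical of $\cP_k$. Suppose that an indecomposable summand of some term has a vertex $H\notin\cS$, and choose it with $|H|$ maximal.

Let $P$ be an indecomposable summand of a term, with $\Phi^H(P)\neq0$. By Lemma \ref{vertex}, it has a vertex $L$ with $O^p(L)\leqslant H\leqslant L$. Then $L\notin\cS$, so $L=H$. Hence we can write $C^n=A^n\oplus Z^n$, where $A^n$ is a sum of indecomposable functors with vertex $H$ and $\Phi^H(Z^n)=0$.

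Take $n$ maximal with $A^n\neq0$, and let $d:A^{n-1}\to A^n$ be the component of the differential. Since $\Phi^H(C)$ is acyclic, $\Phi^H(d)$ is onto. By Lemma \ref{vertex}(1), it has a section of the form $\Phi^H(s)$. The endomorphism $ds$ of $A^n$ lies in the radical, so it is nilpotent. But it induces the identity on $\Phi^H(A^n)\neq0$, a contradiction.
\end{proof}

We can now find all the symmetrizing forms which factor through the Burnside trace.

\begin{theo}\label{field}
Let $C$ be a perfect complex over $k$ and let $\phi$ be a linear form on $kB(G)$. The following are equivalent.
\begin{enumerate}
\item $\phi$ is non-degenerate on $C$.
\item $\phi\circ\Btr$ is a symmetrizing form for $\End^\bullet(C)$.
\item Every $H\in\supp(C)$ is $p$-small and satisfies $\phi(x_{O^p(H)})\neq0$.
\end{enumerate}
\end{theo}
\begin{proof}
We have already seen that 1 implies 2. Assume 2, and let $H\in\supp(C)$ and $J=O^p(H)$. By Corollary \ref{obstruction}, $H$ is $p$-small. As in the proof of Proposition \ref{double}, the element $u=f_H\cdot H/J$ restricts to zero on the proper subgroups of $H$, and $\Ind_H^Gu=x_J$. Since $\Phi^H(C)$ is not acyclic, it has a $k$-linear chain endomorphism $g$ with $\str(g)=1$. Put $z=\theta_u(g)$. Then $\Btr(z)=x_J\neq0$, so $z$ is not null-homotopic. For every chain endomorphism $a$ of $C$ we have
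\[
\phi\big(\Btr(za)\big)=\str\big(g\,\Phi^H(a)\big)\,\phi(x_J).
\]
The left-hand side is non-zero for some $a$, so $\phi(x_J)\neq0$. This proves 3.

Assume 3. Let $\cS$ be the set of $p$-small subgroups $H$ with $\phi(x_{O^p(H)})\neq0$. It satisfies the hypotheses of Lemma \ref{minimal}. So we may assume that the terms of $C$ are sums of summands of functors $P_H$ with $H\in\cS$. It is then enough to prove that the pairing $(a,b)\mapsto\phi(\Btr(ab))$ on
\[
\Hom(kB_Y,P_H)\times\Hom(P_H,kB_Y)
\]
is perfect for every $H\in\cS$ and every $G$-set $Y$. Indeed, every $\beta_{C,D}$ will then be an isomorphism of complexes.

We use the block decomposition of \cite{rog}. Identify both $\Hom(kB_Y,kB_{G/H})$ and $\Hom(kB_{G/H},kB_Y)$ with
\[
kB(Y\times G/H)=\bigoplus_{y\in[H\backslash Y]}kB(H_y).
\]
By \eqref{fibre}, distinct summands are orthogonal, and the pairing on a summand $kB(K)$ is $(a,b)\mapsto\phi(\Ind_K^G(ab))$. Composition with $f_H$ acts on this summand as multiplication by $\Res^H_Kf_H$. So, with $J=O^p(H)$, the pairing for $P_H$ is an orthogonal sum of such pairings on spaces $f_KkB(K)$ with $J\leqslant K\leqslant H$.

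If $K=J$, this space has basis $f_J$, and the Gram matrix is $(\phi(x_J))$. Otherwise $|K:J|=p$. The space then has basis $f_K$ and $v=f_K\cdot K/J$, and $v^2=pv=0$. The Gram matrix is
\[
\begin{pmatrix}\phi(x_K)&\phi(x_J)\\ \phi(x_J)&0\end{pmatrix}.
\]
Both matrices are invertible.
\end{proof}

\section{A trace map over the rational numbers.}

Over a field, Theorem \ref{field} makes it easy to choose a suitable form. Over a general ring, one form has to work at all the residue fields at once. We start from the rational form on $B(G)$ defined by
\[
\gamma_G=\frac1{|G|}\sum_{H\leqslant G}(-1)^{\ell(H)}\,|H'|\;m_H.
\]
It belongs to a general family. For a rational-valued function $c$ on the subgroups of $G$ which is constant on conjugacy classes, put $\phi_c=\frac1{|G|}\sum_{H\leqslant G}c(H)m_H$. Summing \eqref{marks} over all subgroups gives, for $u\in\Q B(K)$,
\[
\phi_c(\Ind_K^Gu)=\frac1{|K|}\sum_{H\leqslant K}c(H)\,m_H(u).
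\]
In particular
\begin{equation}\label{values}
\phi_c(G/K)=\frac1{|K|}\sum_{H\leqslant K}c(H)\qquad\text{and}\qquad\phi_c(x_K)=\frac1{|K|}\sum_{O^p(K)\leqslant H\leqslant K}c(H).
\end{equation}
So the family $(\gamma_H)_{H\leqslant G}$ is stable by induction, it is given by the formula of the introduction, and $\gamma_G(G/1)=1$.

\begin{lemme}\label{local}
Let $p$ be a prime or zero.
\begin{enumerate}
\item If $J$ is $p$-perfect, then $\gamma_G(x_J)$ is a unit of $\Z_{(p)}$.
\item If $K$ is $p$-small, then $\gamma_G(x_K)\in\Z_{(p)}$.
\end{enumerate}
\end{lemme}
\begin{proof}
By \eqref{values} we have $\gamma_G(x_J)=\pm1/|J:J'|$, and $p$ does not divide $|J:J'|$.

For the second part we may assume that $J=O^p(K)$ has index $p$ in $K$. Then $\ell(K)=\ell(J)+1$, so
\[
\gamma_G(x_K)=\pm\frac{|K'|-|J'|}{|K|}=\pm\frac{|K':J'|-1}{p\,|J:J'|}.
\]
The group $A=J/J'$ is an abelian $p'$-group, and $K/J'=A\rtimes T$ with $|T|=p$. Thus $K'/J'=[A,T]$. Since the action is coprime, $A=C_A(T)\times[A,T]$. So the identity is the only fixed point of $T$ on $[A,T]$, and $|K':J'|\equiv1\pmod p$.
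\end{proof}

The next proposition shows that all the denominators of $\gamma_G$ come from the $p$-large subgroups.

\begin{prop}\label{denom}
There are a linear form $\eta:B(G)\to\Z$ and numbers $a_H\in\Z[1/b(H)]$ such that
\[
\gamma_G=\eta+\sum_{H\in[s(G)]}a_H\,m_H.
\]
\end{prop}
\begin{proof}
Let $\Lambda=\Hom(B(G),\Z)+\sum_H\Z[1/b(H)]\,m_H$, a subgroup of $\Hom(B(G),\Q)$. It is enough to show that $\gamma_G\in\Z_{(p)}\Lambda$ for every prime $p$. The group $\Z_{(p)}\Lambda$ contains all the forms with values in $\Z_{(p)}$, and it contains $\Q\,m_H$ for every $p$-large subgroup $H$.

Let $W$ be the space of rational forms which vanish on $x_K$ for all $p$-small $K$. By Lemma \ref{idem}(3), its dimension is the number of conjugacy classes of $p$-large subgroups. By Lemma \ref{idem}(5), it contains the marks at the $p$-large subgroups. These marks are linearly independent, so they span $W$. Hence $W\subseteq\Z_{(p)}\Lambda$.

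By Lemmas \ref{idem}(3) and \ref{local}(2), there is a form $\psi$ with values in $\Z_{(p)}$ which agrees with $\gamma_G$ on $x_K$ for all $p$-small $K$. Then $\gamma_G\in\psi+W\subseteq\Z_{(p)}\Lambda$.
\end{proof}

\section{Symmetry over a commutative ring.}

From now on $R$ is an arbitrary commutative ring. By Proposition \ref{denom}, the form $\gamma_G$ is defined over $R$ if every prime whose square divides $|G|$ is invertible in $R$. In general we replace each $a_H$ by an element of $R$ which agrees with it at the relevant residue fields.

\begin{prop}\label{exist}
If $C$ has small support, then some linear form $\phi$ on $RB(G)$ is non-degenerate on $C$. If every prime whose square divides $|G|$ is invertible in $R$, one can take $\phi=\gamma_G$.
\end{prop}
\begin{proof}
For $H\in[s(G)]$, let $Z_H$ be the set of prime ideals $\fp$ of $R$ which satisfy at least one of the following conditions:
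\begin{itemize}
\item the complex $k(\fp)\otimes_R\Phi^H(C)$ is not acyclic;
\item $\fp$ contains a prime number which divides $|G|$ and does not divide $b(H)$.
\end{itemize}
By Lemma \ref{fibres} this set is closed, say $Z_H=V(I_H)$. No $\fp\in Z_H$ contains $b(H)$. In the first case this is because $C$ has small support, and in the second case it is because $\fp$ contains at most one prime number. So $b(H)$ is invertible in $R/I_H$. Let $y_H\in R$ be a lift of the image of $a_H$ under $\Z[1/b(H)]\to R/I_H$, and put
\[
\phi=\eta+\sum_{H\in[s(G)]}y_H\,m_H:RB(G)\to R.
\]
If all the $b(H)$ are invertible in $R$, we take $y_H=a_H$, and then $\phi=\gamma_G$.

Let $\fm$ be a maximal ideal, and let $p$ be the characteristic of $k=R/\fm$. We check condition 3 of Theorem \ref{field} for $k\otimes_RC$ and $k\otimes_R\phi$. Let $H\in\supp(k\otimes_RC)$. Then $H$ is $p$-small, because $C$ has small support. After conjugation we may assume that $J=O^p(H)$ lies in $[s(G)]$.

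We have $\fm\in Z_J$. Indeed, if $J=H$ then the first condition holds. If $J\neq H$, then $p$ divides $|G|$ and does not divide $b(J)$, so the second condition holds. Hence $y_J$ and $a_J$ have the same image in $k$. By Lemma \ref{idem}(5), the marks of $x_J$ vanish outside the conjugacy class of $J$. So the value of $k\otimes_R\phi$ at $x_J$ is the image in $k$ of
\[
\eta(x_J)+a_J\,m_J(x_J)=\gamma_G(x_J).
\]
This image is non-zero by Lemma \ref{local}(1).

Now let $D$ be a perfect complex. By Theorem \ref{field}, the map $R/\fm\otimes_R\beta_{C,D}$ is a quasi-isomorphism for every $\fm$. Lemma \ref{fibres}, applied to the cone of $\beta_{C,D}$, shows that $\beta_{C,D}$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} shows that 1 implies 2. The implications $2\Rightarrow3\Rightarrow4$ are immediate.

If 1 holds, then $C^\vee$ has small support too. Choose a form which is non-degenerate on $C^\vee$. The maps $\beta_{C^\vee,RB_X}$ are natural in $X$. By \eqref{nak} they define a quasi-isomorphism $C^\vee\to C^*$. So 1 implies 5.

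Suppose that 4 or 5 holds, and let $k=R/\fm$ be a residue field. Derived extension of scalars from $R$ to $k$ preserves perfect modules. The complexes $\cE$, $\cE^*$ and $C^*$, and the Mackey algebra, are bounded and consist of projective $R$-modules. So on them the derived extension is the ordinary tensor product. Hence the same condition, 4 or 5, holds for $k\otimes_RC$. By Corollary \ref{obstruction}, the complex $R/\fm\otimes_R\Phi^H(C)$ is acyclic whenever $p\in\fm$ and $H$ is $p$-large. Lemma \ref{fibres}, applied over $R/pR$, gives 1.

Finally let $R$ be a field. Taking $\h^0$ shows that 3 implies 6. A symmetric algebra over a field is self-injective, so 6 implies 7. By Corollary \ref{obstruction}, 7 implies 1.
\end{proof}

\begin{coro}\label{proj}
Let $P$ be a finitely generated projective Mackey functor over $R$, and let $E=\End(P)$. The following are equivalent.
\begin{enumerate}
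\item $p\,\Phi^H(P)=\Phi^H(P)$ whenever $p$ is a prime and $p^2$ divides $|H:H'|$.
\item $E$ is a symmetric algebra.
\item $E^*$ has finite projective dimension as a left $E$-module, or as a right $E$-module.
\item $P^*$ is a projective Mackey functor.
\end{enumerate}
If $R$ is noetherian and has finite self-injective dimension, these hold if and only if $E$ has finite self-injective dimension on one side.
\end{coro}
\begin{proof}
The module $E^*$ is finitely generated and projective over $R$. So its syzygies over $E$ can be chosen with the same property, and it is perfect if it has finite projective dimension. If $P$ has small support, the proof of Theorem \ref{main} gives $P^*\cong P^\vee$. The equivalences now follow from Theorem \ref{main}.

Let $R$ be noetherian, with a finite injective resolution $I$. If $E\cong E^*$, then $\Hom_R(E,I)$ is a finite injective resolution of $E$. Conversely, suppose that $E$ has injective dimension $d<\infty$ on one side, say the left. The functor $\mathbb D=\operatorname{RHom}_R(-,R)$ is a duality between the bounded derived categories of finitely generated right and left $E$-modules. For a finitely generated right module $M$, the complex $\mathbb DM$ has cohomology only in non-negative degrees. Hence
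\[
\Ext^n_{E^{op}}(E^*,M)\cong\Hom_{D(E)}(\mathbb DM,E[n])=0\qquad\text{for } n>d.
\]
So the right module $E^*$ has finite projective dimension.
\end{proof}

\begin{coro}\label{spans}
Let $X$ be a finite $G$-set. The algebra $RB(X^2)$ is symmetric if and only if every prime whose square divides $|G_x|$ for some $x\in X$ is invertible in $R$. In particular, the following are equivalent.
\begin{enumerate}
\item The Mackey algebra $\mu_R(G)$ is symmetric.
\item The Burnside algebra $RB(G)$ is symmetric.
\item Every prime whose square divides $|G|$ is invertible in $R$.
\end{enumerate}
In this case $\gamma_G\circ\Btr$ is a symmetrizing form for $\mu_R(G)$, and $(\gamma_H)_{H\leqslant G}$ is a stable by induction family of symmetrizing forms for the algebras $RB(H)$.
\end{coro}
\begin{proof}
The module $\Phi^H(RB_X)=R[X^H]$ is free. A finite group contains a $p$-large subgroup if and only if its order is divisible by $p^2$, because groups of order $p^2$ are $p$-large. So the first assertion follows from Corollary \ref{proj}. Taking $X=\Omega$ and $X=G/G$ gives the three equivalent conditions. The last sentence follows from Proposition \ref{exist}, applied to $RB_\Omega$ and to the Burnside functor of each subgroup $H$.
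\end{proof}

Over a field, the result can be stated in terms of vertices and of Serre duality. For the injectivity of projective Mackey functors, see also Section 19 of \cite{tw}.

\begin{coro}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item Let $P$ be an indecomposable projective Mackey functor with vertex $H$. Then $\End(P)$ is symmetric if and only if $P$ is injective, if and only if $H$ is $p$-small.
\item Let $\cT$ be any full subcategory of $K^b(\cP_k)$ and let $C\in\cT$. The functor $\Hom(C,-)^*$ is representable on $\cT$ if and only if $C$ is homotopy equivalent to a bounded complex of finitely generated projective and injective functors. It is then represented by $C$ itself.
\end{enumerate}
\end{coro}
\begin{proof}
By Lemma \ref{vertex}, $P$ has small support if and only if $H$ is $p$-small. So the first part follows from Corollary \ref{proj}.

By the first part and Lemma \ref{minimal}, the last condition in the second part means that $C$ has small support. It is necessary by Lemmas \ref{inherit} and \ref{serre} and Proposition \ref{double}. If it holds, then $C$ represents the functor by Proposition \ref{exist}.
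\end{proof}

The form $\gamma_G$ works for the Mackey algebra over every ring for which this algebra is symmetric. One might hope for a form over $\Z$ which works in the same way for all projective functors. The following example shows that there is none in general.

\begin{prop}\label{nouniv}
Let $G=V\rtimes C_{15}$, where $V$ is the additive group of $\F_{121}$ and $C_{15}\leqslant\F_{121}^\times$ acts by multiplication. For every linear form $\phi:B(G)\to\Z$, there are a prime $p$ and a finitely generated projective Mackey functor $P$ over $\F_p$ such that $\End(P)$ is symmetric but $\phi\circ\Btr$ is not a symmetrizing form for it.
\end{prop}
\begin{proof}
Suppose that $\phi$ is a counterexample. The marks span the space of rational forms, so $\phi=\phi_c$ for some $c$. By \eqref{values} and induction on the order, $c$ takes integer values. Since $\phi(x_K)\in\Z_{(p)}$, we also have
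\begin{equation}\label{cong}
\sum_{O^p(K)\leqslant H\leqslant K}c(H)\equiv0\pmod{|K|_p}
\end{equation}
for every prime $p$ and every $K\leqslant G$. If $J$ is $p$-perfect, the support of $P_J$ over $\F_p$ is the conjugacy class of $J$. So $\End(P_J)$ is symmetric, and by Theorem \ref{field}
\begin{equation}\label{unit}
c(J)/|J|\ \text{ is a unit of }\Z_{(p)}.
\end{equation}

By \eqref{unit} we have $c(1)=\pm1$, and we may assume that $c(1)=1$. Also, the value of $c$ on a subgroup of $V$ is a power of $11$ up to sign. Then \eqref{cong} gives $c(L)=-1$ for each of the twelve subgroups $L$ of order $11$. It then gives $c(V)\equiv11\pmod{121}$, so $c(V)=11$.

For $d=3,5,15$ let $K_d=V\rtimes C_d$. This group is $p$-perfect if $p\nmid d$. If $p\mid d$, then \eqref{cong} gives $c(K_d)\equiv-c(O^p(K_d))\pmod p$, so $c(K_d)$ is prime to $p$ by induction on $d$. Together with \eqref{unit}, this shows that $c(K_d)=\pm121$. Note that $121\equiv1\pmod{15}$. The congruences
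\[
c(K_3)\equiv-11\pmod3\qquad\text{and}\qquad c(K_5)\equiv-11\pmod5
\]
give $c(K_3)=121$ and $c(K_5)=-121$. Now $c(G)\equiv-c(K_5)\pmod3$ forces $c(G)=121$, while $c(G)\equiv-c(K_3)\pmod5$ forces $c(G)=-121$. This is a contradiction.
\end{proof}

\end{document}
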